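\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dualramsey}{Dual Ramsey Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TRT}{\mathsf{TRT}}
\newcommand{\HJ}{\mathsf{HJ}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\res}{\upharpoonright}

\title{Effectiveness for Ramsey theorems on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reverse mathematics of a class of partition theorems that includes the Dual Ramsey Theorem, its analogue for vector spaces, and the Ramsey theorem for trees with a successor operation. Each comes from a monoid of tree maps that can be decomposed one level at a time. We show that if the Ramsey theorem for such a monoid is true, then it has arithmetical solutions. In every dimension $k$ it is equivalent over $\ACA$ to a finite one-dimensional statement, and every degree PA over $\emptyset^{(k)}$ solves its computable instances.

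It follows that $\ACA$ proves Zucker's theorem on big Ramsey degrees for binary free amalgamation classes, and the Dual Ramsey Theorem for Baire colorings of subspaces over a finite field.

The Dual Ramsey Theorem with ordered finite blocks lies outside this class. For its finite form we prove a lower bound that is doubly exponential in a power of the number of colors.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the logical and computational strength of a family of partition theorems. Its best known member is the following, where $(\omega)^k$ is the space of partitions of $\omega$ into $k$ blocks.

\begin{dualramsey}[\cite{cs}, \cite{pv}]
Let $k<\omega$. Whenever $(\omega)^k$ is divided into finitely many sets with the Baire property, one of these sets contains all the $k$-block coarsenings of some $p\in(\omega)^\omega$.
\end{dualramsey}

Carlson and Simpson asked how strong this theorem is. Dzhafarov, Flood, Solomon and Westrick \cite{dfsw} reduced it to a statement about finite words, which they derived from $\omega\cdot(k-2)$ nested applications of the Carlson--Simpson Lemma. The best upper bound was then Slaman's $\Pi^1_1\text{-}\mathsf{CA}_0$. It was lowered to $\ACA^+$ in \cite{almp}, and to $\ACA$ by Liu and Patey \cite{lp}.

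Other members of the family are Milliken's tree theorem and Carlson's theorem for vector spaces \cite{carlson}. The theory of big Ramsey degrees has added many more. Dobrinen \cite{dobrinen} and Zucker \cite{zucker} proved theirs by set-theoretic forcing, and Balko, Chodounsk\'y, Dobrinen, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Zucker \cite{succ} found a general theorem for trees with a successor operation. Proofs in $\ACA$ have been obtained one theorem at a time: for Milliken's theorem \cite{acdmp}, for the Carlson--Simpson Lemma \cite{lp}, and for the Henson graphs \cite{cdt}. We show that for a wide class of such statements, arithmetical solutions are automatic.

\subsection{Ramsey theorems for tree monoids}

A \emph{tree monoid} $\A$ is a closed monoid of level-preserving maps of a tree, given by its finite approximations, in which skipped levels can be removed one at a time (Definition \ref{def:monoid}). The principle $\TRT^k(\A)$ says that every finite coloring of the approximations with $k$ moving levels is constant inside some member of the monoid. The principle $\HJ(\A)$ is a finite statement about monochromatic lines, in the manner of the Hales--Jewett theorem. It is $\Pi^0_2$ in $\A$.

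\begin{thm}\label{thm:main}
Let $k\geq 1$.
\begin{enumerate}
\item $\ACA$ proves that for every tree monoid $\A$, $\TRT^k(\A)$ is equivalent to $\HJ(\A)$.
\item Suppose that $\TRT^k(\A)$ holds and that $Z$ computes $\A$ and an instance of it. Then every set of PA degree over $Z^{(k)}$ computes a solution.
\item Let $k\geq3$. Over $\RCA$, the statement that $\HJ(\A)$ implies $\TRT^k(\A)$ for all $\A$ is equivalent to $\ACA$. The same statement for all $k$ at once is equivalent to $\ACA'$.
\end{enumerate}
\end{thm}

For every $\A$, the principle $\TRT^k(\A)$ contains Ramsey's theorem $\RT^k$. So by Jockusch's lower bound \cite{jockusch}, part (2) is within one jump of optimal for every such monoid. Conversely, some computable instance of $\RT^{k+2}_2$ has only solutions of PA degree over $\emptyset^{(k)}$ \cite{hj}, and this relativizes. Hence each true $\TRT^k(\A)$, with $\A$ computable, is computably reducible to $\RT^{k+2}_2$.

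The proof is built on the matching method of Towsner \cite{towsner}, in the bounded form that Liu and Patey \cite{lp} gave it for words. We show that the method needs neither words nor a fixed alphabet, and that the nested applications needed to remove one dimension can be merged into a single $Z'$-computable construction.

\subsection{Dual Ramsey theorems and big Ramsey degrees}

Sections \ref{sec:dual} and \ref{sec:big} contain three applications. We know of no earlier bound in reverse mathematics for any of them in this generality.

\begin{thm}\label{thm:dual}
For each $k$, $\ACA$ proves the following. For $k\geq 3$, each is equivalent to $\ACA$ over $\RCA$.
\begin{enumerate}
\item The Ramsey theorem of \cite{succ} for trees with a successor operation, in dimension $k$.
\item For every finite field $\mathbb F$ and every Baire coloring of the $k$-dimensional subspaces of $\mathbb F^\omega$, some closed infinite-dimensional subspace is homogeneous.
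\end{enumerate}
\end{thm}

\begin{thm}\label{thm:big}
Let $K$ be the Fra\"iss\'e limit of the structures in a finite binary relational language that omit a given finite set of finite irreducible structures, and let $A$ be a finite structure. $\ACA$ proves that there is a finite coloring $t$ of the embeddings $j:A\to K$ with the following property. For every finite coloring $\chi$ of these embeddings, there is an embedding $\varphi:K\to K$ such that $\chi(\varphi\circ j)$ depends only on $t(j)$.
\end{thm}

In particular $A$ has finite big Ramsey degree in $K$, which is Zucker's theorem \cite{zucker}. We do not formalize the calculation of the exact degrees, which \cite{cdt} does treat for the Henson graphs.

\subsection{Ordered finite blocks}

One may ask that the nonzero blocks of a homogeneous partition be finite and follow one another in order. For three blocks, the resulting combinatorial statement is equivalent to Hindman's theorem \cite{dfsw}. These partitions do not form a tree monoid, and Theorem \ref{thm:main} says nothing about Hindman's theorem. In Section \ref{sec:blocks} we show that the ordering is costly even in the finite setting.

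Let $H(m,r)$ be the least $N$ such that for every $r$-coloring of the nonempty subsets of $N$, there are nonempty $A_1<\dots<A_m$ whose nonempty unions all have the same color. Here $A<B$ means $\max A<\min B$.

\begin{thm}\label{thm:blocks}
There is an $m$ such that $H(m,4n^2)>2^{2^n}$ for all $n\geq 2$.
\end{thm}

The published upper bounds are of tower type (see \cite{tyros}). For fixed $m$, we know of no earlier lower bound with more than one exponential.

\section{Notation}\label{sec:notation}

We follow \cite{sosa} for subsystems of second order arithmetic. The system $\ACA'$ asserts that $Z^{(k)}$ exists for all $Z$ and $k$. Except in statements about $\ACA'$, the dimension $k$ is a standard number.

A set $X$ is \emph{low over} $Z$ if $(X\oplus Z)'\leq_T Z'$, and an index for this reduction is a \emph{lowness index}. We use the low basis theorem \cite{js} in its uniform form. Given a lowness index for $X$, and an index for an infinite tree that is computable and computably bounded relative to $X\oplus Z$, the oracle $Z'$ finds a lowness index for $X\oplus V$, for some path $V$. The usual proof works in $\ACA$.

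Let $(T,\preceq)$ be a tree, possibly with several roots, whose levels $T(0),T(1),\dots$ are finite, nonempty and given by canonical indices. A \emph{level map} $f:m\to p$ is an order-preserving function from $T({\leq}m)$ to $T$ that sends each $T(j)$ into a level $T(\tilde f(j))$, where $\tilde f$ is strictly increasing and $\tilde f(m)=p$. We write $f|j$ for the restriction of $f$ to $T({\leq}j)$, and $gf$ for $g\circ f$. A \emph{shift from $n$} is a level map $n\to p$ that fixes $T({<}n)$ pointwise. A \emph{step at $n$} is a shift $n\to n+1$.

\begin{defn}[$\RCA$]\label{def:monoid}
A \emph{tree monoid} is a set $\A$ of level maps with the following properties.
\begin{enumerate}
\item[(T1)] $\A$ contains the identity map of each $T({\leq}m)$, has no other member $0\to0$, and is closed under restriction and composition.
\item[(T2)] Each $f:m\to p$ in $\A$ has exactly one extension $f^+:m+1\to p+1$ in $\A$.
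\item[(T3)] $\A$ contains a step at each $n\geq1$, and $a\preceq e(a)$ for every step $e\in\A$ and every $a$ in its domain.
\item[(T4)] If $f:m\to p+1$ is in $\A$ and $p$ is not a value of $\tilde f$, then $f=ef'$ for some $f':m\to p$ and some step $e$ at $p$, both in $\A$.
\end{enumerate}
\end{defn}

Once $\A$ is fixed, all level maps are understood to belong to it. Let $\M$ be the monoid of functions $F:T\to T$ whose restrictions $F|m$ are all in $\A$. Let $\M^n$ consist of those that fix $T({<}n)$, and let $\A^n_k$ consist of the members of $\A$ that have domain $T({<}n+k)$ and fix $T({<}n)$. A \emph{line} $h:n+1\to q$ is a member of $\A^n_2$ with $\tilde h(n+1)=q$.

\begin{defn}[$\RCA$]
We define two principles for a tree monoid $\A$.
\begin{enumerate}
\item $\TRT^k(\A)$: For every $n$ and every finite coloring $\chi$ of $\A^n_k$, there is an $F\in\M^n$ such that $\chi$ is constant on $\{Fg:g\in\A^n_k\}$.
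\item $\HJ(\A)$: For all $n$ and $r$ there is a $q$ such that, for every $r$-coloring of the shifts $n\to q$, there is a line $h:n+1\to q$ for which the shifts $he$, with $e$ a step at $n$, all have the same color.
\end{enumerate}
\end{defn}

\begin{lem}[$\RCA$]\label{lem:basic}
Let $\A$ be a tree monoid.
\begin{enumerate}
\item Every shift is a product of steps. Every $f$ with domain $T({\leq}m+1)$ equals $s\,(f|m)^+$ for some shift $s$.
\item If $f:m\to p$ and $e$ is a step at $m$, then $f^+e=e'f$ for some step $e'$ at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
In (T4), the maps $f$ and $f'$ agree on $T({<}m)$, because $e$ fixes $T({<}p)$. For (1), apply (T4) as long as possible, and identify the remaining map by (T1) or (T2).

For (2), the map $f^+e:m\to p+1$ omits level $p$. So $f^+e=e'f'$, where $f':m\to p$ agrees with $f$ on $T({<}m)$. Let $a\in T(m)$. By (T3), $f(a)\preceq f^+(e(a))=e'(f'(a))$ and $f'(a)\preceq e'(f'(a))$. Since $f(a)$ and $f'(a)$ lie on the same level, they are equal.
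\end{proof}

\section{The Ramsey theorem for tree monoids}\label{sec:main}

Fix a tree monoid $\A$ satisfying $\HJ(\A)$, a set $Z$ computing $\A$, and a number $n$. If there is no step at $0$, then every level map fixes $T(0)$. In that case $\A^0_1$ is a singleton, $\A^0_k=\A^1_{k-1}$ for $k\geq2$, and $\M^0=\M^1$. We may therefore assume that there is a step at every level $p\geq n$.

\subsection{Matching with a computable bound}

Fix $p\geq n$ and $r\geq 1$. Put $q_0=p$ and $r_0=r$. Let $q_{j+1}$ be the least witness to $\HJ(\A)$ for $q_j$ and $r_j$, and let $r_{j+1}$ be $r_j$ times the number of lines $q_j+1\to q_{j+1}$. These sequences are $Z$-computable. They do not depend on any coloring.

\begin{lem}[$\ACA$]\label{lem:subspace}
For every $d$ and every $r$-coloring $c$ of the shifts $p\to q_d$, there is a map $v:p+d\to q_d$ fixing $T({<}p)$ such that $\tilde v(p+j)<q_{j+1}$ for all $j<d$, and $c(vg)$ is the same for all shifts $g:p\to p+d$.
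\end{lem}

\begin{proof}
We define $r_j$-colorings $c_j$ of the shifts $q_j\to q_d$, starting with $c_0=c$. Given a shift $u:q_{j+1}\to q_d$, apply the choice of $q_{j+1}$ to the coloring $s\mapsto c_j(us)$. We obtain a least line $h:q_j+1\to q_{j+1}$ such that $c_j(uhe)$ has one value $\gamma$ for all steps $e$ at $q_j$. Set $c_{j+1}(u)=(h,\gamma)$.

Let $\gamma_d$ be the value of $c_d$ at the identity, and write $\gamma_{j+1}=(h_j,\gamma_j)$ for $j<d$. Downward induction on $j$ gives
\[
c_j(h_{d-1}e'_{d-1}\cdots h_je'_j)=\gamma_j
\]
for every choice of steps $e'_i$ at $q_i$.

Let $v_0$ be the identity on $T({\leq}p)$, and let $v_{j+1}=h_jv_j^+$, so that $v_j:p+j\to q_j$. The map $v_{j+1}$ agrees with $v_j$ on $T({<}p+j)$, and $\tilde v_{j+1}(p+j)<q_{j+1}$. Hence $v=v_d$ satisfies the required bounds.

By Lemma \ref{lem:basic}, a shift $g:p\to p+d$ is a product of steps $e_{d-1}\cdots e_0$, and $v_{j+1}e_j=h_je'_jv_j$ for some step $e'_j$ at $q_j$. Therefore $vg=h_{d-1}e'_{d-1}\cdots h_0e'_0$, which has color $\gamma_0$.
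\end{proof}

Let $c$ color all the shifts from $p$. We say that $q>p$ \emph{matches} $c$ if for every shift $u$ from $q$ there is a line $h:p+1\to q$ such that
\[
c(uhe)=c(h|p)\quad\text{for every step $e$ at $p$.}
\]
For $V\in\M^p$, let $c_V$ be the coloring $s\mapsto c(Vs)$.

\begin{lem}[$\ACA$]\label{lem:match}
Let $X$ be low over $Z$, and let $c$ be an $X\oplus Z$-computable $r$-coloring of the shifts from $p$. There are $V\in\M^p$ and $q$ such that $q$ matches $c_V$ and $X\oplus V$ is low over $Z$. The oracle $Z'$ finds $q$ and a lowness index for $X\oplus V$, uniformly in $p$, $r$, an index for $c$ and a lowness index for $X$.
\end{lem}

\begin{proof}
For each color $i$, let $U_i$ consist of the maps $v\in\A^p_d$, for $d\geq1$, such that for all $j<d$,
\[
\tilde v(p+j)<q_{j+1}\quad\text{and}\quad c(vg)\neq i\text{ for every shift }g:p\to p+j.
\]
Ordered by extension, $U_i$ is a computable and computably bounded tree relative to $X\oplus Z$. So $Z'$ can tell whether it is infinite.

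Suppose some $U_i$ is infinite. The low basis theorem gives a path, whose union is a map $V\in\M^p$ with $X\oplus V$ low over $Z$. The coloring $c_V$ omits the color $i$. We begin again with $c_V$ and $r-1$ colors, and compose the maps obtained. This can happen at most $r-1$ times. It therefore suffices to find a $q$ matching $c$ when every $U_i$ is finite.

In that case, find $d\geq1$ such that no $U_i$ meets $\A^p_d$, and put $q=q_d$. Let $u$ be a shift from $q$. Apply Lemma \ref{lem:subspace} to $s\mapsto c(us)$. This gives $v:p+d\to q$ and a color $i$ such that $c(uvs)=i$ for all shifts $s:p\to p+d$.

The restriction of $v$ to $T({<}p+d)$ satisfies the bounds in the definition of $U_i$, but it is not in $U_i$. So $c(vg)=i$ for some $j<d$ and some shift $g:p\to p+j$. Choose any shift $t:p+j+1\to p+d$, and let $h=vtg^+$. This is a line $p+1\to q$ with $h|p=vg$. If $e$ is a step at $p$, then $tg^+e$ is a shift $p\to p+d$. Hence $c(uhe)=i=c(h|p)$.
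\end{proof}

\subsection{End homogeneous maps}

Suppose that for each $m\geq n$ we have a finite coloring $\chi_m$ of the maps with domain $T({\leq}m)$ that fix $T({<}n)$. Call such a map $f$ \emph{end homogeneous} if
\[
\chi_j(fe)=\chi_j(f|j)\quad\text{whenever $n\leq j<m$ and $e$ is a step at $j$.}
\]
Call $F\in\M^n$ end homogeneous if every $F|m$ with $m\geq n$ is.

\begin{thm}[$\ACA$]\label{thm:end}
Suppose $Z$ computes the colorings $\chi_m$ and their numbers of colors, uniformly in $m$. There is a function $b\leq_T Z'$ such that there are arbitrarily long end homogeneous maps $f$ with $\tilde f(m)<b(m)$ for all $m\geq n$ in the domain of $\tilde f$.

Consequently, every set of PA degree over $Z'$ computes an end homogeneous $F\in\M^n$, and there is such an $F$ with $(F\oplus Z)'\leq_T Z''$.
\end{thm}

\begin{proof}
For $m\geq n$ we construct a level $p_m$, a finite set $I_m$ of maps $m\to p_m$ fixing $T({<}n)$, and a map $W_m\in\M^n$ that is low over $Z$. We maintain the following condition.
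\begin{equation}\label{eq:inv}
\text{For each shift $u$ from $p_m$, some $f\in I_m$ makes $W_muf$ end homogeneous.}
\end{equation}
To begin, let $p_n=n$, let $I_n$ contain only the identity, and let $W_n$ be the identity. Then \eqref{eq:inv} holds, since the definition places no condition on maps with domain $T({\leq}n)$.

Suppose stage $m$ is complete, and write $p=p_m$ and $W=W_m$. Color each shift $u$ from $p$ by
\[
c(u)=\bigl(f,\chi_m(Wuf)\bigr),
\]
where $f$ is the least witness for $u$ in \eqref{eq:inv}. Lemma \ref{lem:match} gives $V\in\M^p$ and a $q$ that matches $c_V$. Set
\[
p_{m+1}=q,\quad W_{m+1}=WV,\quad I_{m+1}=\{hf^+: f\in I_m,\ h\text{ a line }p+1\to q\}.
\]

To verify \eqref{eq:inv}, let $u$ be a shift from $q$, and let $h$ be the line that the match provides. Let $f$ be the first coordinate of $c_V(h|p)$, and put $g=WVuhf^+$. Since $u$ fixes $T({<}q)$, we have $g|m=WV(h|p)f$. This map is end homogeneous by the choice of $f$.

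Now let $e$ be a step at $m$. By Lemma \ref{lem:basic}(2), $ge=WVuhe'f$ for some step $e'$ at $p$. We have $c_V(uhe')=c_V(h|p)$. Both pairs have first coordinate $f$, so their second coordinates are $\chi_m(ge)$ and $\chi_m(g|m)$. These are therefore equal, and $g$ is end homogeneous.

Working with lowness indices, $Z'$ carries out this construction and computes
\[
b(m)=\tilde W_{m+1}(p_{m+1}).
\]
Fix $m<m'$. Every $f\in I_{m'}$ has $\tilde f(m)<p_{m+1}$. This is clear for $m'=m+1$, and it persists because the lines used later fix $T({<}p_{m+1})$. The shifts from $p_{m'}$ also fix these levels, and $W_{m'}$ agrees with $W_{m+1}$ on them. So every map $g$ given by \eqref{eq:inv} at stage $m'$ satisfies $\tilde g(m)<b(m)$. The maps $g|(m'-1)$ prove the first assertion.

The end homogeneous maps bounded by $b$ thus form an infinite tree that is computable and computably bounded relative to $Z'$. The second assertion follows from the definition of a PA degree and from the low basis theorem.

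The construction is a recursion on numbers and indices with oracle $Z'$, and the conditions maintained are arithmetical in $Z$. So it is justified in $\ACA$ by arithmetical induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\chi\leq_T Z$ be a finite coloring of $\A^n_k$. Let $\chi_m(f)$ be the list of the values $\chi(fg)$, for those $g\in\A^n_k$ whose last level goes to level $m$. Let $F$ be end homogeneous for these colorings. Then $\chi(Feg)=\chi(Fg)$ whenever $g\in\A^n_k$ ends at level $m$ and $e$ is a step at $m$.

If $k=1$, then every $g\in\A^n_1$ is a product of steps. So $\chi(Fg)=\chi(F|n)$, and $F$ is a solution. By Theorem \ref{thm:end}, every set of PA degree over $Z'$ computes such an $F$.

If $k\geq2$, write $g^-\in\A^n_{k-1}$ for $g$ with its last level removed. By Lemma \ref{lem:basic}(1),
\[
\chi(Fg)=\chi'(g^-),\quad\text{where }\chi'(f)=\chi(Ff^+).
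\]
If $F'$ is a solution for $\chi'$, then $\chi(FF'g)=\chi'(F'g^-)$, so $FF'$ is a solution for $\chi$. Choose $F$ with $(F\oplus Z)'\leq_T Z''$. Then $(F\oplus Z)^{(k-1)}\leq_T Z^{(k)}$. By induction on $k$, every set of PA degree over $Z^{(k)}$ computes a suitable $F'$. Such a set also computes $F$.

This shows in $\ACA$ that $\HJ(\A)$ implies $\TRT^k(\A)$, with the bound in (2). Conversely, suppose $\HJ(\A)$ fails for some $n$ and $r$. For each $q$ take the least bad $r$-coloring of the shifts $n\to q$, and color $g\in\A^n_k$ by the color of $g|n$. Every step at $n$ extends to a member of $\A^n_k$. So a solution $F$ would give a line $F|(n+1)$ contradicting badness. This proves (1) and (2).

For (3), note that by (T2) and (T3) every $k$-element set of positive integers is $\{\tilde g(1),\dots,\tilde g(k)\}$ for some $g\in\A^1_k$. Given a coloring of $k$-element sets, color $g$ accordingly. If $F$ is a solution, then $\{\tilde F(j):j\geq1\}$ is homogeneous. So $\TRT^k(\A)$ implies $\RT^k$ over $\RCA$. Tree monoids satisfying $\HJ(\A)$ exist in $\RCA$: take all level maps of a chain. Now $\RT^3$ implies $\ACA$, and $\forall k\,\RT^k$ implies $\ACA'$ (see \cite{hirschfeldt}).

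Finally, the proof above applies Theorem \ref{thm:end} $k$ times, and the $j$th map produced can be taken computable from $Z^{(j+1)}$. If the sequence of jumps up to $Z^{(k+1)}$ exists, this iteration is an arithmetical induction on indices. Hence it can be done for all $k$ in $\ACA'$. \qed

\section{Dual Ramsey theorems}\label{sec:dual}

We use the Hales--Jewett theorem, which is provable in $\RCA$ by Shelah's argument \cite{shelah}. It says that for every finite alphabet $E$ and every $r$ there is an $N$ such that every $r$-coloring of $E^N$ is constant on $\{w[e]:e\in E\}$, for some word $w$ of length $N$ in which a variable occurs.

\subsection{Trees with a successor operation}

We recall the definitions from \cite{succ}, for infinite trees. A \emph{successor operation} on $T$ is a partial function $\Su(a,\bar p,c)$. Here $a$ is a node, $\bar p$ is a tuple of nodes on levels below that of $a$, and $c$ is a character. Its values are immediate successors of $a$, and each immediate successor of $a$ arises from exactly one pair $(\bar p,c)$.

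An injection $F:T\to T$ is \emph{shape-preserving} if it sends each level into a level, keeps every node above the same root, and satisfies
\[
\Su(F(a),F(\bar p),c)\preceq F(\Su(a,\bar p,c))
\]
whenever $\Su(a,\bar p,c)$ is defined. In particular the left side must be defined. Such a function preserves order, and $\tilde F$ is strictly increasing. If $a\in T(m)$ and $\tilde F(m+1)=\tilde F(m)+1$, then
\begin{equation}\label{eq:succ}
F(\Su(a,\bar p,c))=\Su(F(a),F(\bar p),c).
\end{equation}
We say that $F$ \emph{skips} the levels outside the range of $\tilde F$. An \emph{$(\Su,\M)$-tree} is a tree with a successor operation and a set $\M$ of shape-preserving functions satisfying the following conditions.
\begin{enumerate}
\item[(M1)] $\M$ is a monoid and is closed under pointwise limits.
\item[(M2)] If $F\in\M$ skips level $p=\tilde F(m)-1\geq0$, then $F|m=(F_2F_1)|m$ for some $F_1,F_2\in\M$ such that $F_2$ skips only $p$.
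\item[(M3)] For $j<m$, some $F^j_m\in\M$ skips only $m$ and satisfies $F^j_m(b)=\Su(b,\bar p,c)$ whenever $b\in T(m)$, $a\in T(j)$ and $\Su(a,\bar p,c)\preceq b$.
\end{enumerate}
We code $\M$ by the set $\A$ of restrictions $F|m$ of its members. The finite-dimensional Ramsey theorem of \cite{succ} is then exactly $\TRT^k(\A)$.

\begin{prop}[$\ACA$]\label{prop:succ}
For every $(\Su,\M)$-tree, $\A$ is a tree monoid and $\HJ(\A)$ holds.
\end{prop}

\begin{proof}
Condition (T1) follows from (M1) and the preservation of roots. By \eqref{eq:succ}, a function that skips only $p$ fixes $T({<}p)$, and so restricts to a step. Thus (M2) gives (T4), and (M3) gives a step at each positive level. A step $e$ satisfies $a\preceq e(a)$: use the preservation of roots if $a$ is a root, and otherwise write $a=\Su(b,\bar p,c)$ and note that $e$ fixes $b$ and $\bar p$. For (T2), take any extension of $f$ to the next level and apply (T4) repeatedly. Uniqueness follows from \eqref{eq:succ}.

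Let $E$ be the set of steps at $n$. If $E$ is empty, $\HJ(\A)$ is trivial at $n$. Otherwise write $e(a)=\Su(a,\bar p_e(a),c_e(a))$ for $e\in E$ and $a\in T(n)$. For words $w$ over $E$, define shifts $s_w:n\to n+|w|$ by letting $s_\emptyset$ be the identity and $s_{w^\frown e}=s_w^+e$. The parameters lie in $T({<}n)$, so \eqref{eq:succ} gives
\[
s_{w^\frown e}(a)=\Su(s_w(a),\bar p_e(a),c_e(a)).
\]

Let $w_0$ list the members of $E$, let $N$ be the Hales--Jewett number for $E$ and $r$, and put $q=n+|w_0|+N$. For any $r$-coloring of the shifts $n\to q$, there is a variable word $w$ of length $q-n$, beginning with $w_0$, such that the shifts $s_{w[e]}$ have one color.

Let $w'$ be the part of $w$ before the first variable, and start with the line $s_{w'}^+$. Consider in increasing order the positions $i$ of $w$ after the first variable, counting from $0$. The symbol at position $i$ already occurs at some position $j<i$, and we compose on the left with $F^{n+j}_{n+i}$. By (M3), the result is a line $h:n+1\to q$ with $he=s_{w[e]}$ for all $e\in E$.
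\end{proof}

Theorem \ref{thm:dual}(1) follows from Theorem \ref{thm:main}. For the reversal, use the increasing maps of a chain.

\subsection{Partitions and vector spaces}

Let $D$ be a finite set with $|D|\geq2$. Let $\C$ be a \emph{clone} on $D$, that is, a set of finitary operations that contains the projections $x_0,x_1,\dots$ and is closed under composition. For $1\leq k\leq\omega$, let $(\omega)^k_\C$ be the set of sequences $X=(X_i)_{i<\omega}$ of operations from $\C$ in the variables $x_j$, $j<k$, for which there are \emph{pivots} $\mu_0<\mu_1<\cdots$, one for each $j<k$, with
\[
X_{\mu_j}=x_j\quad\text{and}\quad X_i\text{ depending only on }x_0,\dots,x_{j-1}\text{ for }i<\mu_j.
\]
For $X\in(\omega)^\omega_\C$ and $Y\in(\omega)^k_\C$, let $X\cdot Y\in(\omega)^k_\C$ be the result of substituting $Y_j$ for each $x_j$ in $X$.

When $\C$ consists of the projections, these are partitions and their coarsenings. When $\C$ consists of the linear forms over a finite field $\mathbb F$, they are matrices in reduced echelon form. In that case $(\omega)^k_\C$ is identified, for finite $k$, with the set of $k$-dimensional subspaces of $\mathbb F^\omega$. A member $X$ of $(\omega)^\omega_\C$ describes a closed infinite-dimensional subspace, and the $X\cdot Y$ are its $k$-dimensional subspaces.

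For finite $k$, the basic open sets of $(\omega)^k_\C$ are given by finite initial segments containing all $k$ pivots. Following \cite{dfsw}, a \emph{Baire coloring} is coded by finitely many disjoint open sets $O_i$ with dense union, together with dense open sets $G_0,G_1,\dots$. We call $X$ \emph{homogeneous} if, for some $i$, every $X\cdot Y$ lies in $O_i\cap\bigcap_sG_s$.

\begin{thm}[$\ACA$]\label{thm:clone}
For every clone $\C$, every Baire coloring of $(\omega)^k_\C$ has a homogeneous $X\in(\omega)^\omega_\C$.
\end{thm}

\begin{proof}
Let $T=D^{<\omega}$. For $X\in(\omega)^\omega_\C$ and $a\in D^m$, put $F_X(a)=(X_i(a))_{i<\mu_m}$. Then $F_{X\cdot Y}=F_XF_Y$, and $F_X|m$ carries the same information as $X\res\mu_m$.

These restrictions form a tree monoid $\A$. The map $f^+$ appends the next pivot. A step at $m$ appends one operation in $x_0,\dots,x_{m-1}$. In (T4), $f'$ is obtained by deleting the last entry $X_p$, and $e$ appends $X_p(x_{\mu_0},\dots,x_{\mu_{m-1}})$. The shifts $n\to n+N$ are the words of length $N$ whose letters are operations in $x_0,\dots,x_{n-1}$. A variable word, with $x_n$ as its variable, is a line. So $\HJ(\A)$ holds.

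We next use the argument of \cite{pv}, in the effective form of \cite{dfsw}, to make the color depend on a finite part of $Y$. We build $X$ in stages. At stage $s\geq1$, first append the pivot $x_{s-1}$. Then consider in turn each initial segment $y$ of length $s$ that contains all $k$ pivots, say at $\nu_0,\dots,\nu_{k-1}$. Substitute $y$ into the part of $X$ built so far. Extend the result to a segment whose basic open set lies in $G_0\cap\dots\cap G_s$ and in one of the $O_i$. For each entry $t(x_0,\dots,x_{k-1})$ added in this extension, append $t(x_{\nu_0},\dots,x_{\nu_{k-1}})$ to $X$.

If $Y$ extends $y$, then $X\cdot Y$ extends the segment chosen for $y$. Hence every $X\cdot Y$ lies in $\bigcap_sG_s$ and in some $O_i$. The index $i$ is determined by $Y\res(\nu_{k-1}+1)$, and so by $F_Y|(k-1)$. This defines a coloring of $\A^0_k$. If $F_{X'}$ is a solution given by Theorem \ref{thm:main}, then $X\cdot X'$ is homogeneous.
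\end{proof}

This proves Theorem \ref{thm:dual}(2). For the reversal, color a subspace by applying a given coloring of triples to its first three pivots. The pivots of a homogeneous subspace then form a homogeneous set.

\section{Big Ramsey degrees}\label{sec:big}

We prove Theorem \ref{thm:big}. The tree below is modeled on the one used for this purpose in \cite{succ}, and the bound on envelopes follows an idea of Zucker \cite{zucker}. We give the reduction in full, so that it can be seen to be computable.

Fix a finite language of unary and binary relations. The \emph{label} of an ordered pair of distinct vertices records which binary relations hold between them, in either direction. The label is $0$ if none do, and otherwise the vertices are \emph{related}. A structure is \emph{irreducible} if any two of its vertices are related.

Fix a finite set $\F$ of irreducible structures of size at most $q$, where $q\geq1$. Call a structure \emph{admissible} if no member of $\F$ embeds in it. Fix an admissible one-vertex structure, and call an isolated copy of it a \emph{blank}. Let $K$ be a computable copy of the Fra\"iss\'e limit of the finite admissible structures. Every computable admissible structure embeds computably in $K$.

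\subsection{The tree of types}

A \emph{marked structure} is an admissible structure on an initial segment of $\omega$ in which each vertex $v$ carries a \emph{mark}. The mark is either $*$, in which case $v$ is related to no earlier vertex, or a vertex $\beta<v$, in which case $v$ is related to no vertex in $[\beta,v)$. A \emph{type} over a finite marked structure $B$ is an admissible extension of $B$ by one unmarked vertex.

Let $T(m)$ be the set of pairs $(B,\tau)$, where $B$ is a marked structure on $m$ and $\tau$ is a type over $B$. Order $T$ by restriction. An immediate successor of $(B,\tau)$ adds a vertex $m$ to $B$. If this vertex has mark $\beta$, its parameter is the node given by its type over $B\res\beta$. If it has mark $*$, the parameter is empty. The character consists of the structure on $\{m\}$ and the label between $m$ and the unmarked vertex. This defines a successor operation.

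A \emph{rule} $\rho$ at $p$ assigns to each marked structure $B$ on $p$ a marked extension $B^\rho$ on $p+1$, and to each $(B,\tau)\in T(p)$ a label $\rho(B,\tau)$. Where a rule is not specified, it adds a blank with mark $*$ and assigns the label $0$.

Given an admissible structure $D\supseteq B$, form $D^\rho$ by adding the last vertex $z$ of $B^\rho$. For $v\in D\setminus B$ of type $\tau$ over $B$, the pair $(z,v)$ receives the label $\rho(B,\tau)$. The rule is \emph{safe} if $D^\rho$ is always admissible. This is decidable, since only extensions by at most $q$ vertices matter. Because the members of $\F$ are irreducible, $D^\rho$ remains admissible if some of the labels of the pairs $(z,v)$ are replaced by $0$.

A safe rule $\rho$ at $p$ defines a function $F_\rho$ that fixes $T({<}p)$. In a node $(B,\tau)$ with $|B|\geq p$, it inserts at position $p$ the last vertex $z$ of $(B\res p)^\rho$, and renumbers the later vertices and marks. Among the later vertices, the unmarked one and those with mark at least $p$ are joined to $z$ as $\rho$ prescribes. The rest are unrelated to $z$.

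The function $F_\rho$ is shape-preserving and skips only $p$. Indeed, it extends each node of $T(p)$, and \eqref{eq:succ} holds for nodes $a$ of level at least $p$ because a vertex and its parameter are treated in the same way. Let $\M$ be the set of pointwise limits of finite products of the functions $F_\rho$.

\begin{lem}[$\ACA$]\label{lem:types}
This is an $(\Su,\M)$-tree.
\end{lem}

\begin{proof}
Condition (M1) is immediate. For (M3), use the rule at $m$ that copies vertex $j$. The new vertex has the same one-vertex structure and mark as $j$, and the same labels to the vertices below $j$. It is unrelated to the vertices in $[j,m)$, and it is joined to each type as $j$ is. In a forbidden structure, the new vertex could be replaced by $j$. So the rule is safe.

For (M2), let $\rho$ and $\sigma$ be safe rules at $p$ and $j$, with $p\leq j$. The marked structure in $F_\rho(B,\tau)$ depends only on $B$, and we denote it by $F_\rho(B)$. Define a rule $\sigma'$ at $j+1$ by
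\[
F_\rho(B)^{\sigma'}=F_\rho(B^\sigma),\qquad \sigma'(F_\rho(B,\tau))=\sigma(B,\tau)\qquad\text{for }(B,\tau)\in T(j).
\]

To see that $\sigma'$ is safe, let $D\supseteq F_\rho(B)$ be admissible. A forbidden structure in $D^{\sigma'}$ would contain the new vertex. We may therefore assume that every vertex of $D\setminus F_\rho(B)$ has a type of the form $F_\rho(B,\tau)$. Let $D_0$ be $D$ without the vertex inserted by $\rho$. Then $D^{\sigma'}$ is obtained from $D_0^\sigma$ by applying $\rho$, with some labels replaced by $0$. Hence it is admissible.

The functions $F_\rho F_\sigma$ and $F_{\sigma'}F_\rho$ agree on $T({\leq}j)$, and so agree everywhere by \eqref{eq:succ}. Using this identity, every finite product can be rewritten as $F=F_{\rho_l}\cdots F_{\rho_1}$, with the rules at levels $p_1<\dots<p_l$. These are the levels that $F$ skips. The factors with $p_i>\tilde F(m)$ do not affect $F|m$. If $p_i=\tilde F(m)-1$, then $F_2=F_{\rho_i}$ and $F_1=F_{\rho_{i-1}}\cdots F_{\rho_1}$ witness (M2).
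\end{proof}

The normal form also shows that the corresponding tree monoid $\A$ is computable. Each $F\in\M$ acts on finite marked structures, as its generators do. The action preserves initial segments, and $\tilde F$ embeds $B$ in $F(B)$. By taking unions, $F$ also acts on infinite marked structures.

\subsection{Envelopes}

Enumerate $K$ as $k_0,k_1,\dots$. We build an infinite marked structure $L\supseteq K$ in stages. At stage $i$, for each $C\subseteq\{k_0,\dots,k_i\}$ with $k_i\in C$ and $|C|\leq q$, append a copy of $C$, called a \emph{gadget}. Then append $k_i$ itself. For $j>i$, a vertex in a gadget of stage $i$ is joined to $k_j$ as the vertex it copies is. There are no further relations, apart from those within $K$ and within each gadget. Finally, put a new blank with mark $*$ immediately before each vertex, and let this blank be the mark of that vertex.

The natural map from the nonblank vertices of $L$ to $K$ is an embedding on every irreducible set. So $L$ is admissible.

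\begin{lem}[$\ACA$]\label{lem:envelope}
For each $a$ there is a $d$ with the following property. For every $S_0\subseteq K$ of size $a$, we can compute a marked structure $B$ with at most $d$ vertices and a finite product $g\in\M$ such that $g(B)$ is an initial segment of $L$ and $S_0\subseteq\tilde g[B]$.
\end{lem}

\begin{proof}
Call two nonempty sets $C,C'\subseteq L$ of size at most $q$ \emph{alike} if the same members of $S_0$ lie above $\max C$ and above $\max C'$, and some isomorphism from $C$ to $C'$ preserves the labels to these members. The number of classes is bounded in terms of $a$, $q$ and the language.

For each class that has a representative inside a gadget, choose the first such gadget. Let $S$ consist of $S_0$, the chosen gadgets that lie below $\max S_0$, and the marks of all these vertices. The size of $S$ is bounded by some $d$ independent of $S_0$.

\begin{claim}
Let $z<\max S_0$ be a nonblank vertex outside $S$. Every irreducible $C$ with $|C|\leq q$ and $\max C=z$ is alike to a set $C'$ lying below $z$.
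\end{claim}

Suppose first that $z=k_i$. The natural map sends $C$ isomorphically onto a subset of $\{k_0,\dots,k_i\}$ containing $k_i$. Since $k_i\notin S_0$, the gadget of stage $i$ for this subset is alike to $C$.

Suppose instead that $z$ belongs to a gadget. Then $C$ lies inside that gadget, since $z$ is related to no other earlier vertex. This gadget was not chosen, so an earlier one contains a set alike to $C$. This proves the claim.

For each $z<\max S_0$ outside $S$, we define a rule $\rho_z$ at $z$. It extends $L\res z$ to $L\res(z+1)$. For each nonblank $v\in S$ above $z$, it assigns the label of $(z,v)$ to the type of $v$ over $L\res z$. If $z$ is a blank, this rule is clearly well defined and safe. So let $z$ be nonblank.

The gadget vertices of $S$ above $z$ are related to no vertex up to $z$. So the claim for $C=\{z\}$ gives a vertex $z'<z$ that is joined to all the vertices $v$ above exactly as $z$ is. Hence the label of $(z,v)$ depends only on the type of $v$, and $\rho_z$ is well defined.

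Suppose that $D\supseteq L\res z$ is admissible and that $D^{\rho_z}$ contains a forbidden structure. Write this structure as $C\cup P$, with $z\in C\subseteq L\res(z+1)$ and $P\subseteq D\setminus(L\res z)$. Each $w\in P$ is related to $z$. So some $v_w\in S_0$ above $z$ has the same type as $w$ over $L\res(z+1)$. Take $C'$ from the claim. Under the isomorphism from $C$ to $C'$, the labels to each $v_w$ are preserved, and therefore so are the labels to each $w$. Thus $C'\cup P$ is a forbidden structure in $D$, a contradiction. So $\rho_z$ is safe.

The set $S$ is closed under taking marks, so it induces a marked structure $B$. Apply the functions $F_{\rho_z}$ to $B$ in increasing order of $z$. By induction, the structure just before $F_{\rho_z}$ is applied is the one induced by $L$ on $[0,z)\cup S$. To continue the induction, note that each nonblank $v\in S$ above $z$ has its mark above $z$, and so receives the correct label from $\rho_z$. The product $g$ of these functions is as required.
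\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Let $G$ be the structure whose vertices are the nonempty finite marked structures, each standing for its last vertex. If $B$ is a proper initial segment of $B'$, join them as their last vertices are joined in $B'$. Other pairs are unrelated. Irreducible subsets of $G$ are chains, so $G$ is admissible. Fix a computable embedding $\psi:G\to K$.

Take $d$ from Lemma \ref{lem:envelope} for $a=|A|$. A \emph{scheme} is a pair $(B,i)$, where $B$ is a marked structure with at most $d$ vertices and $i:A\to B$ is an embedding. There are finitely many schemes. For an embedding $j:A\to K$, the lemma gives a scheme $t(j)=(B,i)$ and some $g\in\M$ such that $g(B)$ is an initial segment of $L$ and $\tilde g\circ i=j$.

For $f\in\A^0_{d+1}$ and a scheme $(B,i)$, define an embedding of $A$ in $K$ by
\[
x\mapsto\psi\bigl(f(B)\res(\tilde f(i(x))+1)\bigr).
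\]
Given $\chi$, color $f$ by the list of the $\chi$-colors of these embeddings, one for each scheme. By Lemma \ref{lem:types}, Proposition \ref{prop:succ} and Theorem \ref{thm:main}, this coloring has a solution $F\in\M$. Define an embedding $\varphi:K\to K$ by
\[
\varphi(v)=\psi\bigl(F(L)\res(\tilde F(v)+1)\bigr)\quad\text{for }v\in K\subseteq L.
\]
With $j$ and $g$ as above, $\varphi\circ j$ is the embedding given by $(Fg)|d$ and the scheme $t(j)$. Its color therefore depends only on $t(j)$.
\end{proof}

\section{Ordered finite blocks}\label{sec:blocks}

The proof of Theorem \ref{thm:blocks} uses the first difference function from the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{grs}). As in Blass, Hirst and Simpson \cite{bhs}, it counts features of a set in such a way that only the gap between two blocks contributes to the error in additivity.

For distinct binary strings $x,y$ of equal length, let $x\wedge y$ be their longest common initial segment, and let $\delta(x,y)$ be its length. If $x<y<z$ lexicographically, then
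\begin{equation}\label{eq:delta}
\delta(x,y)\neq\delta(y,z)\quad\text{and}\quad\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Take as ground set the binary strings of length $2^n$. The values of $\delta$ are below $2^n$, so we regard them as strings of length $n$. Write $\delta'$ for the first difference function on these shorter strings.

For a set $A$ of strings, let $N(A)=\{x\wedge y:x\neq y\in A\}$, which is a rooted tree if it is nonempty. Let $M(A)$ be the multiset of the numbers $\delta'(|u|,|v|)$, where $u$ is the parent of $v$ in $N(A)$. Fix a prime $p$ with $n<p<2n$, and color $A$ by
\[
\Bigl(\sum_{z\in M(A)}z,\ \sum_{z\in M(A)}z^2\Bigr)\bmod p.
\]
This uses fewer than $4n^2$ colors. Suppose all the unions of $A_1<\dots<A_m$ have color $\gamma$, and choose $x_i\in A_i$.

If $m$ is a large enough absolute constant, then by \eqref{eq:delta} and two applications of Ramsey's theorem we can pass to thirteen blocks such that
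\[
d_i=\delta(x_i,x_{i+1})\quad\text{and}\quad z_i=\delta'(d_i,d_{i+1})
\]
are strictly monotone sequences. Complementing every bit in the ground set reverses its order and preserves colors. So we may assume that the $d_i$ increase. For $y<x_{13}$, let $d(y)=\delta(y,x_{13})$. This function is nondecreasing, and $d(x_i)=d_i$.

Fix $i\in\{1,4,7\}$. Let $A=A_i\cup A_{i+1}$ and $B=A_{i+4}\cup A_{i+5}$, and put $a=d(\max A)$ and $b=d(\min B)$. Then
\[
d_{i+1}\leq a\leq d_{i+2}<d_{i+3}\leq b\leq d_{i+4}<d(\max B).
\]
The root of $N(B)$ is therefore $x_{13}\res b$. Let $w=x_{13}\res a$. Every member of $B$ extends $w^\frown1$, and no member of $A$ does. For $x\in A$ and $y\in B$, the meet $x\wedge y$ is $w$ if $d(x)=a$, and is $x\wedge\max A$ otherwise. Hence $N(A\cup B)$ is the disjoint union of $N(A)$, $N(B)$ and $\{w\}$.

In this tree, $w$ is the parent of the root of $N(B)$, which adds the value $\delta'(a,b)$. Also $w$ has a parent $u\in N(A)$, because $x_i\wedge x_{i+1}\prec w$. If no node of $N(A)$ extends $w$, then the edge from $u$ to $w$ adds one more value. Otherwise $w$ subdivides one edge, from $u$ to some $v$. By \eqref{eq:delta}, one of the two new edges has the value of the old edge, so again exactly one value is added. In both cases
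\[
M(A\cup B)=M(A)+M(B)+\{\delta'(a,b),z\}
\]
for some $z<n$.

The sets $A$, $B$ and $A\cup B$ all have color $\gamma$. So the sum and the sum of squares of the two added values are given modulo $p$ by $-\gamma$. As $p$ is odd and exceeds $n$, this determines the pair, independently of $i$. But by \eqref{eq:delta}, $\delta'(a,b)$ lies weakly between $z_{i+1}$ and $z_{i+3}$. It thus takes three different values for $i=1,4,7$, a contradiction.
\end{proof}

\section{Open Questions}

Theorem \ref{thm:main} settles the strength of $\TRT^k$ for $k\geq3$. In dimension two, neither Milliken's theorem \cite{acdmp} nor the Carlson--Simpson Lemma \cite{lp} implies $\ACA$.

\begin{question}
Is there a computable tree monoid $\A$ for which $\TRT^2(\A)$ is true and implies $\ACA$ over $\RCA$?
\end{question}

The theorem of \cite{succ} has an infinite-dimensional form, which we have not analyzed.

\begin{question}
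Does $\ATR$ prove that for every $(\Su,\M)$-tree, every open subset of $\M$ is Ramsey?
\end{question}

The proof of Theorem \ref{thm:blocks} steps down twice, and we do not know how to step down a third time.

\begin{question}
Is $H(m,r)$ bounded by a tower of exponentials of fixed height?
\end{question}

\begin{thebibliography}{99}

\bibitem{acdmp} P.-E. Angl\`es d'Auriac, P. Cholak, D. Dzhafarov, B. Monin, and L. Patey. Milliken's tree theorem and its applications: a computability-theoretic perspective. \emph{Mem. Amer. Math. Soc.}, 293, 2024.

\bibitem{almp} P.-E. Angl\`es d'Auriac, L. Liu, B. Mignoty, and L. Patey. Carlson--Simpson's lemma and applications in reverse mathematics. \emph{Ann. Pure Appl. Logic}, 174, 2023.

\bibitem{succ} M. Balko, D. Chodounsk\'y, N. Dobrinen, J. Hubi\v{c}ka, M. Kone\v{c}n\'y, J. Ne\v{s}et\v{r}il, and A. Zucker. Ramsey theorem for trees with successor operation. arXiv:2311.06872.

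\bibitem{bhs} A. Blass, J. Hirst, and S. Simpson. Logical analysis of some theorems of combinatorics and topological dynamics. \emph{Contemp. Math.}, 65:125--156, 1987.

\bibitem{carlson} T. Carlson. An infinitary version of the Graham--Leeb--Rothschild theorem. \emph{J. Combin. Theory Ser. A}, 44:22--33, 1987.

\bibitem{cs} T. Carlson and S. Simpson. A dual form of Ramsey's theorem. \emph{Adv. in Math.}, 53:265--290, 1984.

\bibitem{cdt} P. Cholak, N. Dobrinen, and H. Towsner. The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$. arXiv:2606.30885.

\bibitem{dobrinen} N. Dobrinen. The Ramsey theory of Henson graphs. \emph{J. Math. Log.}, 23, 2023.

\bibitem{dfsw} D. Dzhafarov, S. Flood, R. Solomon, and L. Westrick. Effectiveness for the Dual Ramsey Theorem. arXiv:1710.00070.

\bibitem{grs} R. Graham, B. Rothschild, and J. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.

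\bibitem{hirschfeldt} D. Hirschfeldt. \emph{Slicing the Truth}. World Scientific, 2015.

\bibitem{hj} D. Hirschfeldt and C. Jockusch. On notions of computability-theoretic reduction between $\Pi^1_2$ principles. \emph{J. Math. Log.}, 16, 2016.

\bibitem{jockusch} C. Jockusch. Ramsey's theorem and recursion theory. \emph{J. Symbolic Logic}, 37:268--280, 1972.

\bibitem{js} C. Jockusch and R. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{lp} L. Liu and L. Patey. The reverse mathematics of the Ordered Variable Word theorem. arXiv:2606.12962.

\bibitem{pv} H. J. Pr\"omel and B. Voigt. Baire sets of $k$-parameter words are Ramsey. \emph{Trans. Amer. Math. Soc.}, 291:189--201, 1985.

\bibitem{shelah} S. Shelah. Primitive recursive bounds for van der Waerden numbers. \emph{J. Amer. Math. Soc.}, 1:683--697, 1988.

\bibitem{sosa} S. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

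\bibitem{towsner} H. Towsner. A simple proof and some difficult examples for Hindman's theorem. \emph{Notre Dame J. Form. Log.}, 53:53--65, 2012.

\bibitem{tyros} K. Tyros. On colorings of variable words. arXiv:1409.1471.

\bibitem{zucker} A. Zucker. On big Ramsey degrees for binary free amalgamation classes. \emph{Adv. Math.}, 408, 2022.

\end{thebibliography}

\end{document}
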